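\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\Si}{\mathcal S}
\newcommand{\Ti}{\mathcal T}
\newcommand{\Hi}{\mathcal H}
\newcommand{\ho}{h^{\mathrm o}}
\newcommand{\hs}{h^{\mathrm s}}

\title{Fine regularity of Burgers turbulence with linear fractional stable\\ and fractional Brownian initial velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

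\begin{document}
\maketitle

\begin{abstract}
We determine the multifractal spectrum of the solution of the inviscid Burgers equation when the initial velocity is a fractional process of index $H$. For a fractional Brownian velocity in any dimension $d$, the spectrum is $d-1+Hh$ on $[0,1/H]$. For a continuous linear fractional stable motion, it is $Hh$ on the same interval, whatever the stability index. If the driving stable noise has positive jumps, a second, decreasing branch appears beyond $1/H$. We compute this branch explicitly; it makes the spectrum discontinuous and non-concave. These results hold almost surely for all positive times and on all open sets. They rest on a covering property of the inverse Lagrangian map, which also gives a uniform dimension theorem.
\end{abstract}

\section{Introduction}

Multifractal analysis was introduced by Frisch and Parisi \cite{FP} to describe the velocity of a turbulent fluid, whose roughness appears to change from one point to the next. Its basic object is the following.

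\begin{definition}[Pointwise exponent]
The \emph{pointwise H\"older exponent} $h_g(x)$ of a locally bounded function $g$ on $\R^d$ is the supremum of the $h\ge0$ for which some polynomial $P$ satisfies $|g(x+y)-P(y)|=O(|y|^h)$ as $y\to0$.
\end{definition}

The \emph{local spectrum of singularities} of $g$ is then
\[
 d_g(h,V)=\dimH\{x\in V:h_g(x)=h\},\qquad h\in[0,\infty],\quad V\in\mathcal O,
\]
where $\mathcal O$ is the family of nonempty open sets and $\dimH\emptyset=-\infty$.

Jaffard \cite{Jaffard} computed this spectrum for L\'evy processes, and Durand and Jaffard \cite{DJ} for L\'evy fields. Balan\c{c}a \cite{Balanca} refined the analysis by 2-microlocal methods and carried it over to the linear fractional stable motion (LFSM). These models are linear in a Poisson measure, and their singularities can be read from its atoms. The original question of Frisch and Parisi concerns the singularities that a \emph{nonlinear} equation creates. Its standard test case is the inviscid Burgers equation
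\begin{equation}\label{eq:burgers}
 \partial_tu+(u\cdot\nabla)u=0,\qquad u_0=\nabla\varphi,
\end{equation}
with a random initial potential $\varphi(a)=o(|a|^2)$; see the review \cite{BK}. The vanishing viscosity solution is $u_t=\nabla\psi_t$, where
\begin{equation}\label{eq:hopf}
 \psi_t(x)=\min_{a\in\R^d}\Bigl\{\varphi(a)+\frac{|x-a|^2}{2t}\Bigr\}.
\end{equation}
Let $M_t(x)$ be the set of minimisers in \eqref{eq:hopf}. The map $M_t$ is the \emph{inverse Lagrangian map}, and $M_t(\R^d)$ is the set of \emph{regular Lagrangian points}. We have $u_t(x)=(x-a_t(x))/t$ with $a_t(x)\in M_t(x)$. A point where $M_t(x)$ is not a singleton is a \emph{shock}; the choice of $a_t(x)$ at shocks plays no role below.

For a fractional Brownian velocity of index $H$, simulations by She, Aurell and Frisch \cite{SAF} and Vergassola et al.\ \cite{VDFN} indicated that shocks are dense, and that in dimension one about $w^{-H}$ of them per unit length exceed the size $w$. By analogy with L\'evy processes, this suggests the spectrum $Hh$. The Brownian case on the line is well understood \cite{Sinai,AFNB}. Bertoin \cite{Bertoin} showed that $a_t$ is then essentially a subordinator, as it is for L\'evy data with no positive jumps, so that Jaffard's theorem applies.

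Without the Markov property much less is known. Molchan \cite{Molchan}, completing the work of Handa \cite{Handa} and Molchan and Khokhlov \cite{MK}, proved that for fractional Brownian data on the line the regular points have dimension $H$. For stable L\'evy data with positive jumps, Simon \cite{Simon} disproved the analogous conjecture of Janicki and Woyczy\'nski. In higher dimension, Le Doussal, Rosso and Wiese \cite{LRW} conjectured the shock statistics for a class of data with $H=1/2$. To our knowledge, the spectrum of $u_t$ has not been determined for fractional data with $H\ne1/2$, for the LFSM, or for scale-invariant data in dimension $d\ge2$. We do so in this paper.

\subsection{Statement of the main results}

Let $Z$ be a two-sided, centred $\alpha$-stable L\'evy process with $\alpha\in(1,2)$ and skewness $\beta\in[-1,1]$. It has positive jumps if and only if $\beta>-1$. Let $H\in(1/\alpha,1)$, which is the range of continuous sample paths, and put $\gamma=H-1/\alpha$. The LFSM is the $H$-self-similar process with stationary increments
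\begin{equation}\label{eq:lfsm}
 X(a)=\int_\R\bigl\{(a-v)_+^\gamma-(-v)_+^\gamma\bigr\}\,dZ_v
 =\gamma\int_\R Z_v\bigl\{(a-v)_+^{\gamma-1}-(-v)_+^{\gamma-1}\bigr\}\,dv .
\end{equation}
The second formula is due to Takashima \cite{Takashima}; see also \cite{Balanca}. It defines a continuous version, which is $o(|a|)$ at infinity. Balan\c{c}a \cite{Balanca} proved that $X$ has spectrum $\alpha(h-H)+1$ on $[\gamma,H]$. For $h\ge1/H$, define
\begin{equation}\label{eq:branch}
 \dd(h)=1-\Bigl(\sqrt{(\alpha H-1)(h-1)}+\sqrt{\alpha(Hh-1)}\Bigr)^2 .
\end{equation}
This function is decreasing, and it vanishes at
\[
 h_{\max}=1+\bigl(\sqrt\alpha-\sqrt{\alpha H-1}\bigr)^2\in(1/H,3).
\]

\begin{theorem}\label{th:lfsm}
Suppose that $d=1$ and that $u_0$ is the LFSM \eqref{eq:lfsm}. Then, with probability one, for all $t>0$ and all $V\in\mathcal O$,
\[
 d_{u_t}(h,V)=
 \begin{cases}
 Hh&\text{if }h\in[0,1/H];\\
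 \dd(h)&\text{if }h\in(1/H,h_{\max}]\text{ and }\beta>-1;\\
 -\infty&\text{otherwise.}
 \end{cases}
\]
\end{theorem}

\begin{remark}
The increasing branch depends neither on $\alpha$ nor on $\beta$, unlike the spectrum of the data. The decreasing branch is made of points where the solution is smoother than at a typical point. They come from infinite chains of positive jumps of $Z$, each of which makes the potential strongly convex over a range of scales. Since $\dd(1/H)=1-(\alpha H-1)(1/H-1)<1$, the spectrum is discontinuous at $1/H$ when $\beta>-1$. It is then not concave, so no Legendre transform formula of Frisch--Parisi type can give it.
\end{remark}

In the Gaussian case we can work in any dimension. Let
\begin{equation}\label{eq:gauss}
 \varphi(a)=\int_{\R^d}\bigl(e^{i\xi\cdot a}-1-i\xi\cdot a\bigr)\sqrt{F(\xi)}\,W(d\xi),
 \qquad \frac{c}{(1+|\xi|)^{d+2+2H}}\le F(\xi)\le \frac{C}{|\xi|^{d+2+2H}},
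\end{equation}
where $H\in(0,1)$, $W$ is a Hermitian white noise and $F$ is even. The scale-free data of \cite{SAF,VDFN} correspond to $F(\xi)=|\xi|^{-d-2-2H}$; for $d=1$, the velocity $u_0$ is then a fractional Brownian motion.

\begin{theorem}\label{th:gauss}
Suppose that $\varphi$ is given by \eqref{eq:gauss}, with $d\ge1$. Then, with probability one, for all $t>0$ and all $V\in\mathcal O$,
\[
 d_{u_t}(h,V)=
 \begin{cases}
 d-1+Hh&\text{if }h\in[0,1/H];\\
 -\infty&\text{otherwise.}
 \end{cases}
\]
\end{theorem}

The main estimate behind both theorems says that $M_t$ maps \emph{every} ball of radius $r$ into at most $r^{-\eps}$ balls of radius $r^{1/H}$. For L\'evy processes, properties of this kind lead to the uniform dimension results of Hawkes and Pruitt \cite{HP}. The same is true here.

\begin{theorem}\label{th:uniform}
Suppose that the initial velocity is Gaussian as in Theorem~\ref{th:gauss}, or is an LFSM with $\beta=-1$. Then, with probability one,
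\[
 \forall t>0,\ \forall E\subset\R^d;\qquad \dimH M_t(E)=H\dimH E .
\]
For an LFSM with $\beta>-1$, the inequality $\le$ holds for all $t$ and $E$, and equality holds for all subsets $E$ of a random set $\Ti_t$ of full Lebesgue measure.
\end{theorem}

For fractional Brownian motion and $E=\R$, this is Molchan's theorem. It also shows that the regular points of an LFSM have dimension $H$ for every skewness. By \cite{Simon}, this can fail in the limiting case $H=1/\alpha$.

Balan\c{c}a \cite{Balanca} found that L\'evy processes can have \emph{oscillating singularities}, at which one integration raises the exponent by more than one. The Burgers flow produces none.

\begin{corollary}\label{cor:cusp}
In the setting of Theorem~\ref{th:lfsm} or Theorem~\ref{th:gauss}, with probability one, $h_{\psi_t}(x)=h_{u_t}(x)+1$ for all $t>0$ and all $x$.
\end{corollary}

Section~\ref{sec:det} derives the increasing branch from the covering property by deterministic arguments. Section~\ref{sec:cover} proves that property for both classes of data. Section~\ref{sec:lfsm} treats the positive jumps and the decreasing branch. Throughout, $c$ and $C$ are positive constants which may change from line to line and, in almost sure statements, may depend on the sample path.

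\section{Shocks and pointwise exponents}\label{sec:det}

In this section we fix $t>0$, $H\in(0,1)$ and a continuous potential $\varphi(a)=o(|a|^2)$, and we omit $t$ from the notation. Put
\[
 \Phi(a)=t\varphi(a)+\tfrac12|a|^2,\qquad f(x)=\max_a\{x\cdot a-\Phi(a)\}=\tfrac12|x|^2-t\psi(x).
\]
The set of maximisers is $M(x)$. The map $M$ is locally bounded and has a closed graph. The function $f$ is convex, its subdifferential at $x$ is the convex hull of $M(x)$, and
\begin{equation}\label{eq:mono}
 a\cdot(x'-x)\le f(x')-f(x)\le a'\cdot(x'-x)\qquad\text{for }a\in M(x),\ a'\in M(x').
\end{equation}
Let $\tau(x)=\diam M(x)$ be the size of the shock at $x$. We introduce an oscillation exponent and a shock exponent:
\[
 \ho(x)=\liminf_{r\to0}\frac{\log\diam M(B(x,r))}{\log r},\qquad
 \hs(x)=\liminf_{r\to0}\frac{\log\sup_{B(x,r)}\tau}{\log r}.
\]
The subdifferential at a point $x'$ is the convex hull of the limits of $\nabla f(x_n)$ as $x_n\to x'$ \cite[Th.~25.6]{Rock}. Hence any selection of $M$ oscillates by at least $\tau(x')$ in every neighbourhood of $x'$, and no polynomial can compensate for this. Therefore
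\begin{equation}\label{eq:three}
 \ho(x)\le h_u(x)\le\hs(x).
\end{equation}

The covering property is the following.
\begin{itemize}
\item[(C)] For all $\eps,R>0$ there is $C$ such that, for all $|x|\le R$ and $r\in(0,1]$, the set $M(B(x,r))$ can be covered by at most $Cr^{-\eps}$ balls of radius $r^{1/H}$.
\end{itemize}
We also need some one-sided regularity of the data. For $\eta\in(0,1)$, let $\Si_\eta$ be the set of points $a$ at which, for some $p$ and $C$ and all small $b$,
\[
 \varphi(a+b)\le\varphi(a)+p\cdot b+C|b|^{1+\eta}.
\]
Let $\Ti$ be the set of $x$ such that $M(x)$ meets $\bigcap_{\eta<H}\Si_\eta$.

\begin{lemma}\label{lem:dual}
Let $a\in M(x)\cap\Si_\eta$ and $\theta>1/\eta$. Then, for all small $y$,
\begin{equation}\label{eq:expand}
 |a'-a|\ge|y|^\theta\qquad\text{for every }a'\in M(x+y).
\end{equation}
Consequently, $\dimH\{x:M(x)\cap F\ne\emptyset\}\le\eta^{-1}\dimH F$ for every nonempty $F\subset\Si_\eta$.
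\end{lemma}

\begin{proof}
Since $\Phi(a+b)\ge\Phi(a)+x\cdot b$ for all $b$, the upper bound at $a$ must read $\Phi(a+b)\le\Phi(a)+x\cdot b+C|b|^{1+\eta}$. Testing the maximum at $a+b$ with $b=2|y|^{\theta-1}y$ gives, for small $y$,
\[
 f(x+y)\ge f(x)+a\cdot y+b\cdot y-C|b|^{1+\eta}\ge f(x)+a\cdot y+|y|^{1+\theta}.
\]
With \eqref{eq:mono}, this proves \eqref{eq:expand}. For the second claim, choose a point $a(x)\in M(x)\cap F$ for each $x$ in the set. Split the set into countably many pieces, each of diameter at most $1/n$ for some $n$ such that \eqref{eq:expand} holds on the piece for $|y|\le1/n$. On each piece, $x\mapsto a(x)$ has a $(1/\theta)$-H\"older inverse.
\end{proof}

Under (C), a large oscillation can only be produced by a large shock.

\begin{lemma}\label{lem:segment}
Assume (C). For all $\delta,R>0$ there is $\delta'>0$ such that, for all small $r$ and all segments $I\subset B(0,R)$ of length at most $r$,
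\[
 \diam M(I)\le r^{-\delta}\sup_I\tau+r^{1/H+\delta'}.
\]
\end{lemma}

\begin{proof}
Cover $I$ by $Cr^{-\delta/2}$ balls of radius $\rho=r^{1+\delta/2}$. By (C), the set $M(I)$ is covered by $n\le Cr^{-\delta/2-\eps}$ closed balls $B_j$ of radius $\rho^{1/H}$, each of which meets it. The sets $I_j=\{x\in I:M(x)\cap B_j\neq\emptyset\}$ are closed and cover the connected set $I$. Any two of them are therefore joined by a chain in which consecutive sets intersect. If $I_j$ meets $I_k$, then $B_j$ and $B_k$ are at distance at most $\sup_I\tau$. Thus $\diam M(I)\le n(\sup_I\tau+2\rho^{1/H})$, and it remains to take $\eps<\frac\delta2\min(1,1/H-1)$.
\end{proof}

\begin{lemma}\label{lem:shocks}
Assume (C). For $w\in(0,1]$ and $r\le w^H$, the set $\{x\in B(0,R):\tau(x)\ge w\}$ can be covered by $C_{\eps,R}\,w^{-H-\eps}r^{1-d}$ balls of radius $r$.
\end{lemma}

\begin{proof}
Cover $B(0,R)$ by $Cw^{-dH}$ balls $B$ of radius $w^H$, and each $M(B)$ by $Cw^{-\eps/2}$ balls of radius $w/20$. Fix two of the latter, $B_1$ and $B_2$, and let $e$ be the difference of their centres. Let $S$ be the set of $x\in B$ for which there are $a_i\in M(x)\cap B_i$ with $|a_1-a_2|\ge w$. If $S\neq\emptyset$, then $|e|\ge9w/10$.

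Let $x$ and $x+y$ belong to $S$. By \eqref{eq:mono}, both $a_1\cdot y$ and $a_2\cdot y$ lie in the interval $f(x+y)-f(x)+[-w|y|/10,0]$. Hence $|e\cdot y|\le w|y|/5\le|e||y|/4$. So $S$ is a Lipschitz graph over a subset of $e^\perp$, and it is covered by $C(w^H/r)^{d-1}$ balls of radius $r$. Summing over $B$, $B_1$ and $B_2$ gives the result.
\end{proof}

We use two classical results. The first is the mass transference principle \cite[Th.~2]{BV}: if $s\in(0,1)$, $\rho_i\to0$ and $\limsup B(y_i,\rho_i^s)$ has full measure in $\R$, then $\limsup B(y_i,\rho_i)$ has infinite $\Hi^s$-measure in every interval. The second is the slicing inequality \cite[Th.~7.7]{Mattila}: for any $A\subset\R^d$ and $s\in[0,1]$,
\begin{equation}\label{eq:slice}
 \int^*_{e_1^\perp}\Hi^s\bigl(A\cap(x'+\R e_1)\bigr)\,dx'\le C\,\Hi^{d-1+s}(A).
\end{equation}

\begin{proposition}\label{prop:det}
Assume (C).
\begin{enumerate}
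\item[(i)] For every set $E$, $\dimH M(E)\le H\dimH E$, with equality if $E\subset\Ti$.
\item[(ii)] If $\ho(x)\le1/H$, then $\ho(x)=h_u(x)=\hs(x)$. This applies to every $x\in\Ti$.
\item[(iii)] If $\Ti$ has full measure, then $d_u(h,V)=d-1+Hh$ for all $h\in[0,1/H]$ and $V\in\mathcal O$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By (C), a cover of a bounded set $E$ by balls of radii $r_i$ yields a cover of $M(E)$ whose sum of $s$-th powers of radii is at most $C\sum r_i^{s/H-\eps}$. This gives the upper bound. The lower bound is Lemma~\ref{lem:dual} with $\eta\uparrow H$.

(ii) Any two points of a ball are joined by a segment. So if $\ho(x)\le1/H$, Lemma~\ref{lem:segment} gives $\hs(x)\le\ho(x)+\delta$ for every $\delta>0$, and we conclude by \eqref{eq:three}. For $x\in\Ti$, the bound $\ho(x)\le1/H$ follows from \eqref{eq:expand}.

(iii) \emph{Upper bound.} Suppose that $h_u(x)<h\le1/H$. By (ii), $\hs(x)<h$. Hence, for infinitely many dyadic $r$, the point $x$ is within distance $r$ of $\{\tau\ge r^h\}$. Lemma~\ref{lem:shocks} with $w=r^h$ gives $\dimH\{h_u<h\}\le d-1+Hh$. This proves the upper bound on the spectrum. Writing $\{h_u<h\}$ as a countable union, we also obtain
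\begin{equation}\label{eq:null}
 \Hi^{d-1+Hh}\{h_u<h\}=0,\qquad h\in(0,1/H].
\end{equation}
With (ii), this shows that $h_u=1/H$ almost everywhere, which settles the case $h=1/H$.

\emph{Lower bound.} Let $x\in\Ti$ and $\theta>1/H$. By \eqref{eq:expand} and Lemma~\ref{lem:segment}, for all small $r$ the segment $[x,x+re_1]$ contains a point where $\tau\ge r^\theta$. Almost every line $\Delta$ parallel to $e_1$ has almost all its points in $\Ti$. Shocks are dense on such a line, which settles the case $h=0$.

Fix such a line and put $\theta_i=1/H+1/i$. We can choose $r_i\le 1/i$ and finite sets $Y_i\subset\Delta\cap\{\tau\ge r_i^{\theta_i}\}$ such that the intervals $B(y,2r_i)$, $y\in Y_i$, cover $\Delta\cap B(0,i)$ up to a set of length $2^{-i}$. The limsup of these intervals has full measure in $\Delta$. Let $h\in(0,1/H)$ and $s=Hh$. By mass transference, the limsup of the intervals $B(y,(2r_i)^{1/s})$ has infinite $\Hi^s$-measure in every interval of $\Delta$. Its points satisfy $h_u\le\hs\le s/H=h$.

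By \eqref{eq:null} and \eqref{eq:slice}, the set $\{h_u<h\}$ is $\Hi^s$-null on almost every line. So $\{h_u=h\}\cap V$ has infinite $\Hi^s$-measure on almost every line that meets $V$. A second use of \eqref{eq:slice} gives $\Hi^{d-1+s}(\{h_u=h\}\cap V)=\infty$.
\end{proof}

\section{The covering property}\label{sec:cover}

Let $\Gamma$ be a closed ball of radius at least $1$. For $\Psi\in C(\Gamma)$ and $r>0$, consider the set of approximate minimisers in the sense of Ekeland \cite{Ekeland},
\[
 G(\Psi,r)=\{a\in\Gamma:\Psi(b)\ge\Psi(a)-r|b-a|\text{ for all }b\in\Gamma\}.
\]
It is compact and nonempty. Let $N(\Psi,r,\ell)$ be the number of closed dyadic cubes of side $\ell$ that meet it.

\begin{lemma}\label{lem:criterion}
Let $\varphi$ be a random potential. Suppose that for all $\eta\in(H,1)$ and $\eps,q>0$,
\begin{equation}\label{eq:criterion}
 \sup_{g\in C(\Gamma)}\Pb\bigl(N(\varphi+g,\ell^\eta,\ell)>\ell^{-\eps}\bigr)=O(\ell^q),\qquad \ell=2^{-n}\to0 .
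\end{equation}
Then, with probability one, the map $x\mapsto M_t(x)\cap\Gamma$ satisfies (C) for all $t>0$.
\end{lemma}

\begin{proof}
Put $g_{t,x}(a)=|x-a|^2/2t$. By the Borel--Cantelli lemma, almost surely for all small $\ell$, we have $N(\varphi+g_{t_0,x_0},\ell^\eta,\ell)\le\ell^{-\eps}$ at all points $(t_0,x_0)$ of a grid of mesh $\ell$ in $[1/R,R]\times B(0,R)$. If $|t-t_0|+|x-x_0|\le c\ell^\eta$, then $g_{t,x}-g_{t_0,x_0}$ is $\ell^\eta$-Lipschitz on $\Gamma$, so that $M_t(x)\cap\Gamma\subset G(\varphi+g_{t_0,x_0},\ell^\eta)$.

Given a small $r$, choose a dyadic $\ell$ of order $r^{1/\eta}$ with $r\le c\ell^\eta/2$. Then $M_t(B(x,r))\cap\Gamma$ is covered by $\ell^{-\eps}$ cubes of side $\ell$. Each of these is covered by $Cr^{-d(1/H-1/\eta)}$ balls of radius $r^{1/H}$. Let $\eta\downarrow H$ and $\eps\downarrow0$ along sequences.
\end{proof}

Since $M_t$ is locally bounded, (C) follows once this conclusion holds for balls $\Gamma$ exhausting $\R^d$. Adding an affine function to $\varphi$ only translates the variable $x$, so it does not affect the conclusion, even if that function is random.

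\subsection{Gaussian velocities}

Cameron--Martin shifts are a standard tool for persistence probabilities; see \cite{AD,Molchan}. Here we use a shift adapted to $k$ approximate minimisers at once, in order to bound all moments of their number.

\begin{lemma}\label{lem:gauss}
The field \eqref{eq:gauss} satisfies (C) for all $t>0$, with probability one.
\end{lemma}

\begin{proof}
Add to $\varphi$ an independent affine function with standard Gaussian coefficients. Let $s=d/2+1+H$. By the lower bound on $F$ and the Sobolev embedding, every $p\in C_c^\infty(\R^d)$ belongs to the Cameron--Martin space, with norm at most $C\|p\|_{H^s}$. Let $\ell=2^{-n}$, $r=\ell^H$ and $\Psi=\varphi+g$. We shall prove that
\begin{equation}\label{eq:moments}
 \E\,N(\Psi,r,\ell)^k\le C_k\,\ell^{-1}\qquad\text{for every }k\ge1,
\end{equation}
uniformly in $g$. This implies \eqref{eq:criterion} by Markov's inequality.

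Let $Q=(Q_1,\dots,Q_k)$ be dyadic cubes of side $\ell$ meeting $\Gamma$, with centres $q_i$. Let $\mathcal A_Q$ be the set of functions whose set $G(\cdot,r)$ meets every $Q_i$. Let $\mathcal B_Q\subset\mathcal A_Q$ consist of those for which, in addition, $G(\cdot,r)\subset\bigcup_iB(q_i,2\sqrt d\,\ell)$. If a function belongs to some $\mathcal B_Q$, its set $G$ meets at most $Ck$ cubes. So a function belongs to at most $(Ck)^k$ of the sets $\mathcal B_Q$.

Take a smooth $\chi:\R^d\to[0,1]$, equal to $1$ on $B(0,\sqrt d)$ and to $0$ outside $B(0,2\sqrt d)$. Fix $j_0\in\mathbf Z$ with $2^{-j_0}\ge\diam\Gamma$, and set
\[
 \chi_j(b)=1-\prod_{i=1}^k\bigl(1-\chi(2^j(b-q_i))\bigr),\qquad p=-11\sqrt d\,r\sum_{j=j_0}^n2^{-j}\chi_j .
\]
The support of $\chi_j$ has volume at most $C_k2^{-jd}$, and its derivatives of order $m$ are bounded by $C_{k,m}2^{jm}$. By interpolation, $\|\chi_j\|_{H^s}\le C_k2^{j(1+H)}$. Hence $\|p\|_{H^s}\le C_kr2^{nH}=C_k$.

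We claim that $\mathcal A_Q+p\subset\mathcal B_Q$. Let $\Psi\in\mathcal A_Q$ and $a_i\in Q_i\cap G(\Psi,r)$. The function $p$ attains its minimum at every point of $\bigcup Q_i$, so $a_i\in G(\Psi+p,r)$. Now let $b\in\Gamma$ satisfy $\delta:=\min_j|b-q_j|=|b-q_i|\ge2\sqrt d\,\ell$. There is $j\in[j_0,n]$ with $2\sqrt d\,2^{-j}\le\delta<4\sqrt d\,2^{-j}$, and then $\chi_j(b)=0$. Since $|b-a_i|\le5\delta/4$, we get $p(b)-p(a_i)\ge11r\delta/4>2r|b-a_i|$. It follows that
\[
 (\Psi+p)(b)-(\Psi+p)(a_i)>r|b-a_i|,
\]
so $b\notin G(\Psi+p,r)$. This proves the claim.

By the Cameron--Martin formula and H\"older's inequality, for every $\vartheta\in(0,1)$,
\[
 \Pb(\Psi\in\mathcal A_Q)\le\Pb(\Psi+p\in\mathcal B_Q)\le C_{k,\vartheta}\,\Pb(\Psi\in\mathcal B_Q)^{1-\vartheta}.
\]
Sum over the $O(\ell^{-dk})$ tuples $Q$ and use H\"older's inequality again. Since $\sum_Q\Pb(\Psi\in\mathcal B_Q)\le(Ck)^k$, we obtain $\E N^k\le C\ell^{-dk\vartheta}$. Taking $\vartheta=1/(2dk)$ gives \eqref{eq:moments}.
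\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gauss}, and of Theorem~\ref{th:uniform} for Gaussian data]
The upper bound on $F$ gives $\E|\nabla\varphi(a)-\nabla\varphi(b)|^2\le C|a-b|^{2H}$. So, almost surely, $\nabla\varphi$ is $o(|a|)$ at infinity and locally $\eta$-H\"older for every $\eta<H$. Hence $\Ti=\R^d$ for all $t$, and Proposition~\ref{prop:det} applies.
\end{proof}

\subsection{Linear fractional stable velocities}

From now on $d=1$ and $\varphi(a)=\int_0^aX$. A \emph{jump} is a pair $(v,z)$ with $z=Z_v-Z_{v-}\ne0$. The jumps form a Poisson process $\Pi$ with intensity $\nu(dv,dz)=c_\pm|z|^{-1-\alpha}\,dv\,dz$, where $\pm$ is the sign of $z$. Adding a jump $(v,z)$ to $\Pi$ adds to $\varphi$ the function
\begin{equation}\label{eq:cusp}
 a\longmapsto\frac{z}{1+\gamma}(a-v)_+^{1+\gamma},
\end{equation}
plus an affine function which vanishes if $v\ge0$. The function \eqref{eq:cusp} is convex when $z>0$. We replace the Cameron--Martin shift by the insertion or removal of one jump, and use the Mecke formula \cite[Ch.~4]{LP}.

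\begin{lemma}\label{lem:stable}
For every $\beta\in[-1,1]$, the LFSM satisfies (C) for all $t>0$, with probability one.
\end{lemma}

\begin{proof}
By stationarity of the increments of $X$, it suffices to check \eqref{eq:criterion} for $\Gamma=[0,R]$. Let $r=\ell^\eta$ and $\Psi=\varphi+g$. Put $T_1=\min G(\Psi,r)$, and let $T_{k+1}$ be the first point of $G(\Psi,r)$ in $[T_k+3\ell,R]$, as long as there is one. Let $K$ be the number of points so defined. Then $N(\Psi,r,\ell)\le5K$.

\emph{A deterministic observation.} Suppose that $K\ge k$, and add to $\Psi$ the function $p(b)=\zeta(b-v)_+^{1+\gamma}/(1+\gamma)$, where $v\in[T_k,T_k+\ell]$ and $\zeta\ge z_*:=7r\ell^{-\gamma}$. We claim that the new value of $K$ is exactly $k$, and that $T_k$ is unchanged.

The function $p$ is nonnegative and vanishes on $[0,T_k]$. So the points of $G(\Psi,r)\cap[0,T_k]$ remain in $G(\Psi+p,r)$. Conversely, let $a\le T_k$ belong to $G(\Psi+p,r)$. The defining inequality for $\Psi$ holds for $b\le T_k$. For $b>T_k$, we have
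\[
 \Psi(b)\ge\Psi(T_k)-r(b-T_k)\ge\Psi(a)-r(b-a).
\]
Thus $a\in G(\Psi,r)$. Finally, if $b\ge T_k+3\ell$, then $p(b)\ge\zeta\ell^\gamma(b-T_k)/3>2r(b-T_k)$. Comparison with $T_k$ shows that $b\notin G(\Psi+p,r)$, and the claim follows.

\emph{The tail of $K$.} Choose a sign $s$ with $c_s>0$. Put $U=[0,R+1]\times\{sz\ge z_*\}$ and $U_T=[T,T+\ell]\times\{sz\ge z_*\}$. We condition on the jumps outside $U$; all estimates below are uniform in this conditioning and in $g$. We have
\[
 \lambda:=\nu(U_T)=c\,\ell^{-\alpha(\eta-H)} .
\]
By Poisson concentration on intervals of length $\ell/2$, outside an event $\Omega_1$ of probability at most $C\ell^{-1}e^{-c\lambda}$ we have $\lambda/4\le\Pi(U_T)\le3\lambda$ for all $T\in\Gamma$.

If $s=+$, we insert a jump. The observation and the Mecke formula give
\[
 \lambda\,\Pb(K\ge k)\le\E\bigl[\mathbf 1_{\{K=k\}}\Pi(U_{T_k})\bigr]\le3\lambda\,\Pb(K=k)+\E\bigl[\Pi(U)\mathbf 1_{\Omega_1}\bigr].
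\]
If $s=-$, we remove a jump, which also adds a function of the form $p$. In the same way,
\[
 \tfrac\lambda4\bigl(\Pb(K\ge k)-\Pb(\Omega_1)\bigr)\le\E\sum_{y\in\Pi}\mathbf 1\bigl\{K(\Pi-\delta_y)=k,\ y\in U_{T_k(\Pi-\delta_y)}\bigr\}=\lambda\,\Pb(K=k).
\]
In both cases $\Pb(K\ge k)\le4\Pb(K=k)+\delta_\ell$, where $\delta_\ell$ decays faster than any power of $\ell$. By induction, $\Pb(K\ge k)\le(3/4)^{k-1}+\delta_\ell$, which implies \eqref{eq:criterion}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:lfsm} and \ref{th:uniform} when $\beta=-1$]
The kernel of $X(1)$ in the stochastic integral \eqref{eq:lfsm} is nonnegative. So $X(1)$ is stable and totally skewed to the left, and $\E e^{X(1)}<\infty$ \cite[Prop.~1.2.12]{ST}. By scaling and the Borel--Cantelli lemma, the increments of $X$ over dyadic intervals of length $2^{-n}$ in a bounded set are at most $Cn2^{-nH}$. Decomposing an interval into dyadic ones gives $X(b)-X(a)\le C(b-a)^\eta$ locally, for $a<b$ and any $\eta<H$. Hence $\Si_\eta=\R$ and $\Ti=\R$, and Proposition~\ref{prop:det} applies.
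\end{proof}

\section{The effect of positive jumps}\label{sec:lfsm}

In this section $\beta>-1$. Since $\varphi$ is $C^1$, every $a\in M_t(x)$ satisfies
\begin{equation}\label{eq:char}
 x=a+tX(a).
\end{equation}

\subsection{Regularity of the data at regular Lagrangian points}

We begin with estimates on $X$ in terms of the jumps of $Z$, in the spirit of \cite{Jaffard,Balanca}. Given $R$, we only consider the jumps with $|v|<R+1$. Almost surely, for every interval $I\subset[-R-1,R+1]$ of length at most $\ell$:
\begin{equation}\label{eq:Z}
\begin{gathered}
 \text{$I$ contains at most $C\log(2+1/\ell)$ jumps with $|z|>\ell^{1/\alpha}$, and once these}\\
 \text{are removed, $Z$ oscillates on $I$ by at most $C\ell^{1/\alpha}\log(2+1/\ell)$.}
\end{gathered}
\end{equation}
Indeed, on a dyadic interval of length $\ell$ the number of such jumps is Poisson with a fixed mean. The rest of $Z$ rescales to a fixed L\'evy process with bounded jumps, whose supremum has exponential moments. The Borel--Cantelli lemma then gives \eqref{eq:Z}.

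Given a point $a$, we attach to each jump with $v<a$ its distance, height and curvature:
\[
 D=a-v,\qquad r=|z|D^\gamma,\qquad\kappa=r/D .
\]
We let $J_a(L)$ be the maximum of $\min(r,\kappa L)$ over these jumps.

\begin{lemma}\label{lem:X}
With probability one, the following hold for all $a\in[-R,R]$ and $L\le1/2$.
\begin{enumerate}
\item[(i)] Let $\sigma\in[0,1/\alpha)$, and let $\mathcal J$ be a set of jumps with at most one element in each dyadic size class. Suppose that all other jumps satisfy $|z|\le K|v-a|^\sigma$. Then the function $Y=X-\sum_{\mathcal J}z(\cdot-v)_+^\gamma$ satisfies
\[
 \sup_{|b-a|\le L}|Y(b)-Y(a)|\le C_KL^{\gamma+\sigma}\log(1/L),
\]
where $C_K$ depends neither on $a$ nor on $\mathcal J$.
\item[(ii)] We have $\displaystyle\sup_{b\in[a-L,a]}|X(b)-X(a)|\le C\log^2(1/L)\bigl(L^H+J_a(L)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mathcal I\zeta(b)=\gamma\int_{-R-1}^b\zeta(v)(b-v)^{\gamma-1}dv$. By \eqref{eq:lfsm}, $X-\mathcal IZ$ is smooth on $(-R-1,\infty)$. Also $\mathcal I\mathbf 1_{[v,\infty)}=(\cdot-v)_+^\gamma$. Suppose that $\sigma\le1/\alpha$, that $|\zeta(a)|\le A$, and that $|\zeta(v)-\zeta(a)|\le A(|v-a|+L)^\sigma$ for all $|v|\le R+1$. Then
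\begin{equation}\label{eq:transfer}
 |\mathcal I\zeta(b)-\mathcal I\zeta(a)|\le CAL^{\gamma+\sigma}\qquad\text{for }|b-a|\le L .
\end{equation}
Indeed, the constant $\zeta(a)$ contributes $O(AL)$, and the region $|v-a|\le2L$ contributes $O(AL^{\gamma+\sigma})$. Elsewhere the two kernels differ by at most $CL|v-a|^{\gamma-2}$, and $\gamma+\sigma\le H<1$.

(i) Let $\zeta$ be $Z$ with the jumps of $\mathcal J$ removed. Apply \eqref{eq:Z} on $[a-\ell,a+\ell]$ for $\ell\ge L$. The large jumps outside $\mathcal J$ contribute at most $CK\ell^\sigma\log(1/L)$, and the small jumps of $\mathcal J$ at most $C\ell^{1/\alpha}$. So \eqref{eq:transfer} applies with $A=C_K\log(1/L)$.

(ii) For each $j\ge0$, remove from $Z$ the jumps with $(2^j-1)L\le|v-a|<(2^{j+1}-1)L$ and $|z|>(2^jL)^{1/\alpha}$. By \eqref{eq:Z}, at most $C\log^2(1/L)$ jumps are removed, and \eqref{eq:transfer} applies to the rest with $\sigma=1/\alpha$ and $A=C\log^2(1/L)$. For $b\in[a-L,a]$, a removed jump contributes at most $C\min(r,\kappa L)$ to $|X(b)-X(a)|$ if $v<a$, and nothing otherwise.
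\end{proof}

Let $\sigma(a)$ be the supremum of the $\sigma\in[0,1/\alpha)$ for which $|z|\le K|v-a|^\sigma$ holds, with some $K$, for all jumps with $|v-a|\le1$. By Lemma~\ref{lem:X}(i), we have $a\in\Si_\eta$ for all $\eta<\gamma+\sigma(a)$. Although $X$ is rough on a dense set, the next lemma shows that $M_t$ seldom visits the rough points.

\begin{lemma}\label{lem:typical}
With probability one, for all $t>0$ and almost every $x$, we have $\sigma(a)=1/\alpha$ for every $a\in M_t(x)$. In particular $\Ti$ has full measure.
\end{lemma}

\begin{proof}
For $0\le\sigma<\sigma'<1/\alpha$, let $F$ be the set of $a\in M_t(\R)\cap[-R,R]$ with $\sigma\le\sigma(a)<\sigma'$. A point of $F$ is either a jump time or satisfies $|v-a|<|z|^{1/\sigma'}$ for infinitely many jumps.

By (C) and \eqref{eq:char}, the set $M_t(\R)\cap[-R,R]$ is covered by $C\ell^{-H-\eps}$ intervals of length $\ell$. Take $\ell=2^{-n\alpha}$. By \eqref{eq:Z}, at most $C2^{n\alpha(H+2\eps)}$ jumps with $|z|\in(2^{-n-1},2^{-n}]$ lie within distance $2^{-n/\sigma'}\le\ell$ of this set. Hence $\dimH F\le\alpha H\sigma'$, and Lemma~\ref{lem:dual} gives
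\[
 \dimH\{x:M_t(x)\cap F\ne\emptyset\}\le\frac{\alpha H\sigma'}{\gamma+\sigma}.
\]
Because $\gamma>0$, we have $\gamma+\sigma-\alpha H\sigma=\gamma(1-\alpha\sigma)>0$. So $[0,1/\alpha)$ is a countable union of intervals $[\sigma,\sigma')$ for which the bound above is smaller than $1$.
\end{proof}

With Proposition~\ref{prop:det}, this completes the proof of Theorem~\ref{th:uniform}, and proves Theorem~\ref{th:lfsm} for $h\le1/H$. For $h>1/H$, we write
\[
 A=(\alpha H-1)(h-1),\qquad B=\alpha(Hh-1),\qquad\text{so that}\qquad\dd(h)=1-(\sqrt A+\sqrt B)^2 .
\]

\subsection{The decreasing branch: upper bound}

An exponent larger than $1/H$ forces the presence of a large jump at \emph{every} small scale. This is a problem of uniform approximation, and the optimisation below resembles the one in Bugeaud and Liao \cite{BL}; see also \cite{KLP} for uniform random coverings.

\begin{proposition}\label{prop:upper}
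With probability one, for all $t>0$ and $h>1/H$, the set $\{\ho\ge h\}$ has dimension at most $\dd(h)$, and it is empty if $\dd(h)<0$.
\end{proposition}

\begin{proof}
By continuity of $\dd$ and countable stability, it suffices to fix rationals $h'>h>1/H$ and $R$, and to bound by $\dd(h)$ the dimension of the set of $x$ with $\ho(x)>h'$ and $M_t(x)\subset[-R,R]$.

For such an $x$, $M_t(x)$ is a single point $a$. Take $h''\in(h',\ho(x))$. For small $\rho$ and $b\in M_t(x-\rho)$ we have $0\le a-b\le\rho^{h''}$. So $t(X(a)-X(b))\ge\rho/2$ by \eqref{eq:char}. Lemma~\ref{lem:X}(ii) then implies
\begin{equation}\label{eq:Jlow}
 J_a(L)\ge L^{1/h'}\qquad\text{for all small }L .
\end{equation}

\emph{A chain of jumps.} Take $L_1$ small. Given $L_n$, let $(v_n,z_n)$ be a jump realising $J_a(L_n)$, with parameters $D_n,r_n,\kappa_n$, and put $L_{n+1}=\kappa_n^{-h/(h-1)}$. Write
\[
 m_n=\log(1/r_n),\quad k_n=\log\kappa_n,\quad w_n=\log(1/D_n)=m_n+k_n,\quad\lambda_n=\alpha\log(1/|z_n|)=\alpha(m_n-\gamma w_n).
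\]
By \eqref{eq:Jlow}, $r_n\ge L_n^{1/h'}$ and $\kappa_n\ge L_n^{1/h'-1}$. Hence, with $q=(1-1/h')/(1-1/h)>1$, we have $L_{n+1}\le L_n^q$ and
\begin{equation}\label{eq:chain}
 k_n\ge(h-1)m_{n+1},\qquad k_{n+1}\ge qk_n .
\end{equation}
The jumps are bounded, so $m_n\ge\gamma w_n-C$. It follows that $m_n$, $k_n$ and $w_n$ are comparable, and that $n\le C\log m_n$.

The function $J_a(L)$ is nondecreasing and $J_a(L)/L$ is nonincreasing. So a jump which realises $J_a$ at some scale also realises it at its own distance: $J_a(D_n)=r_n$. This has two consequences. First, $r_n\ge\min(r_{n+1},\kappa_{n+1}D_n)$ and $\kappa_{n+1}D_n>r_n$, whence $r_{n+1}\le r_n$ and $D_{n+1}<D_n$. Thus
\begin{equation}\label{eq:nested}
 v_n<v_{n+1}<v_n+D_n .
\end{equation}
Second, by Lemma~\ref{lem:X}(ii), \eqref{eq:char} and \eqref{eq:Jlow}, for every $\eps>0$ and all large $n$,
\begin{equation}\label{eq:locate}
 |x-v_n-tX(v_n)|\le e^{-(1-\eps)m_n}.
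\end{equation}

\emph{The entropy of the chain.} Put $\Sigma_n=\lambda_1+\sum_{i<n}(\lambda_{i+1}-w_i)$ and $S_n=m_1+\dots+m_n$. Since $\lambda_i-w_i=\alpha(1-H)m_i-\alpha Hk_i$, the first inequality in \eqref{eq:chain} gives
\[
 m_n-\Sigma_n=(\alpha H-1)k_n+\alpha H\sum_{i<n}k_i-\alpha(1-H)S_n\ge Am_{n+1}+BS_n-Cm_1 .
\]
Let $s_n=S_n/m_n$ and $s=\limsup s_n\in[1,\infty]$. We have $m_{n+1}/m_n=s_n/(s_{n+1}-1)$. Along a subsequence on which $s_n\to s$, we therefore get
\[
 \liminf\frac{Am_{n+1}+BS_n}{m_n}\ge\frac{As}{s-1}+Bs\ge(\sqrt A+\sqrt B)^2,
\]
the left side being infinite if $s\in\{1,\infty\}$. Hence $\Sigma_n\le(\dd(h)+\eps)m_n$ for infinitely many $n$.

\emph{Counting.} For such an $n$, let $m=\lfloor m_n\rfloor$ and replace each $\lambda_i$ and $w_i$ by its integer part. If $n$ is large, we obtain a list of $n\le C\log m$ pairs of integers $(\bar\lambda_i,\bar w_i)$, bounded by $Cm$, such that
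\[
 \bar\lambda_1+\sum_{i<n}(\bar\lambda_{i+1}-\bar w_i)\le(\dd(h)+2\eps)m .
\]
By a countable union, we may take $C$ deterministic. There are $e^{O(\log^2m)}$ such lists. For each of them, consider the $n$-tuples of jumps with $|v_1|<R+1$, $|z_i|\ge e^{-(\bar\lambda_i+1)/\alpha}$ and $0<v_{i+1}-v_i<e^{-\bar w_i}$. By the multivariate Mecke formula, their expected number is at most $C^ne^{(\dd(h)+2\eps)m}$. So almost surely, for all large $m$, there are at most $e^{(\dd(h)+3\eps)m}$ tuples in total. There are none if this exponent is negative. These events do not depend on $t$.

By \eqref{eq:nested} and \eqref{eq:locate}, for infinitely many $m$ the point $x$ is within $e^{-(1-\eps)m}$ of $v_n+tX(v_n)$ for one of these tuples. Letting $\eps\to0$ proves the proposition.
\end{proof}

In particular $\ho\le h_{\max}<3$ everywhere. It follows that
\begin{equation}\label{eq:equal}
 h_{u_t}(x)=\ho(x)\qquad\text{for all }t>0\text{ and }x\in\R .
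\end{equation}
If $\ho(x)\le1/H$, this is Proposition~\ref{prop:det}(ii). Otherwise $\ho(x)\in(1,3)$. A strict inequality $h_{u_t}(x)>\ho(x)$ would then force $a_t(x+y)-a_t(x)\sim cy^k$, with $c\ne0$ and $k=\ho(x)$ an integer. This means $k=2$, which contradicts the monotonicity of $a_t$.

\subsection{The decreasing branch: lower bound}

We construct chains of positive jumps for which the inequality $k_n\ge(h-1)m_{n+1}$ is an equality. The limit of such a chain must be a \emph{global} minimiser in \eqref{eq:hopf}, and this requires a well-placed first jump. We need two lemmas.

\begin{lemma}\label{lem:isolated}
Let $\sigma_1\in(0,1/\alpha)$. With probability one, for all small $\Lambda$, every interval of length $\Lambda\log^2(1/\Lambda)$ in $[-R,R]$ contains a jump $(v,z)$ with $z\in[\Lambda^{1/\alpha},4\Lambda^{1/\alpha}]$ which is \emph{isolated}, in the sense that
\[
 |z'|\le|v'-v|^{\sigma_1}\qquad\text{for all other jumps $(v',z')$ with }|v'-v|\le\Lambda .
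\]
\end{lemma}

\begin{proof}
Take a dyadic $\Lambda'\in[\Lambda,2\Lambda)$. The pairs $(v',z')$ that violate isolation within distance $\Lambda'$ have $\nu$-measure $O(\Lambda^{1-\alpha\sigma_1})$. By the Mecke formula, with probability bounded away from zero, the middle third of a given interval of length $3\Lambda'$ contains exactly one jump with $z\in[\Lambda'^{1/\alpha},2\Lambda'^{1/\alpha}]$, and this jump is isolated. These events are independent for disjoint intervals. So $c\log^2(1/\Lambda)$ consecutive ones all fail with probability at most $e^{-c'\log^2(1/\Lambda)}$, and the Borel--Cantelli lemma concludes.
\end{proof}

We call $a$ a \emph{contact point} of a $C^1$ potential $\varphi$ at time $t$ if
\[
 \varphi(b)-\varphi(a)-\varphi'(a)(b-a)\ge-\frac{(b-a)^2}{2t}\qquad\text{for all }b .
\]
This means that $a\in M_t(a+t\varphi'(a))$. The property is preserved when $t$ decreases, and when a convex $C^1$ function is added to $\varphi$.

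\begin{lemma}\label{lem:seed}
Fix $t>0$, an open interval $V$, $c_0\in(0,2H-1)$ and $\sigma_1\in(0,1/\alpha)$. With probability one, there are a constant $K$ and arbitrarily small $D$ for which the following holds, with $\Lambda=D^{1-c_0}$. There exist a jump $(v_0,z_0)$ with $z_0\in[\Lambda^{1/\alpha},2\Lambda^{1/\alpha}]$ and a point $a_0\in[-K,K]$ with $|a_0-v_0|\le D$, such that
\begin{enumerate}
\item[(i)] $a_0$ is a contact point at time $t$ of $\varphi-z_0(\cdot-v_0)_+^{1+\gamma}/(1+\gamma)$;
\item[(ii)] $a_0+tX(a_0)\in V$;
\item[(iii)] all other jumps with $|v-v_0|\le1$ satisfy $|z|\le K(|v-v_0|+D)^{\sigma_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a nondegenerate compact interval $I\subset V$, and $\eps>0$ with $c_0+4\eps<2H-1$. For $K\ge2$, let $\mathcal G_K$ be the compact set of $a\in M_t(I)\cap[-K,K]$ such that $|z|\le K|v-a|^{\sigma_1}$ for all jumps with $|v-a|\le2$. By Lemma~\ref{lem:typical} and Proposition~\ref{prop:det}(i), the increasing union of the $\mathcal G_K$ has dimension $H$. Let $F_{K,D}$ be the event that the $D$-neighbourhood of $\mathcal G_K$ has length at least $D^{1-H+\eps}$. Hausdorff dimension is at most lower box dimension, so
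\[
 \lim_{K\to\infty}\liminf_{D\to0}\Pb(F_{K,D})=1 .
\]

We now sprinkle extra jumps. Let $U=[-K-1,K+1]\times[\Lambda^{1/\alpha},2\Lambda^{1/\alpha}]$, so that $\nu(U)$ is of order $1/\Lambda$. Put $n=D^{H-1-2\eps}$, and let $\Pi'$ be an independent Poisson process on $U$ with intensity $n\Lambda\,\nu$. It has of the order of $n$ points, and
\[
 n^2\Lambda=D^{2H-1-c_0-4\eps}\longrightarrow0 .
\]
The total variation distance between the laws of $\Pi$ and $\Pi+\Pi'$ is at most $Cn\Lambda\,\nu(U)^{1/2}\le Cn\Lambda^{1/2}$, which tends to $0$. Moreover, outside an event of vanishing probability:
\begin{itemize}
\item on $F_{K,D}$, some $(v_0,z_0)\in\Pi'$ lies within $D$ of a point $a_0\in\mathcal G_K$, since the mean number of such points is at least $cD^{-\eps}$;
\item the times of the points of $\Pi'$ are $\Lambda$-separated, since the mean number of closer pairs is $O(n^2\Lambda)$;
\item the sizes of the points of $\Pi'$ add up to at most $Cn\Lambda^{1/\alpha}$, which tends to $0$ because $\alpha<2$.
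\end{itemize}
Then (i)--(iii) hold for the configuration $\Pi+\Pi'$. Indeed, (i) holds because the other points of $\Pi'$ add convex functions to $\varphi$. Condition (ii) holds because $X$ changes by $o(1)$ on $[-K,K]$. Condition (iii) follows from the definition of $\mathcal G_K$ and from the separation.

Hence the required event has probability at least $\Pb(F_{K,D})-o(1)$ for $\Pi$ itself. Apply the reverse Fatou lemma along a sequence $D\to0$, and let $K\to\infty$.
\end{proof}

\begin{proposition}\label{prop:lower}
With probability one, for all $t>0$, $V\in\mathcal O$ and $h\in(1/H,h_{\max}]$, the set $\{\ho=h\}\cap V$ is nonempty and has dimension at least $\dd(h)$.
\end{proposition}

\begin{proof}
We work on the event where \eqref{eq:Z}, Lemma~\ref{lem:X}, Lemma~\ref{lem:isolated} and Lemma~\ref{lem:seed} hold for all rational parameters. The argument is then deterministic.

\medskip\noindent\textbf{Choice of the scales.}
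Put $\rho=1+\sqrt{B/A}$ and $y=1+\rho(h-1)$, and define
\[
 P(s,s',h)=\alpha(s-1)(1-\gamma s')-(h-1)s .
\]
A direct computation gives
\begin{equation}\label{eq:P}
 \frac{P(y,y,h)}{(h-1)(\rho-1)}=1-A\rho-\frac{B\rho}{\rho-1}=\dd(h)\ge0 .
\end{equation}
The concave function $s\mapsto P(s,s,1/H)$ vanishes at $1/H$ and is positive at $y$, so it is positive on $(1/H,y]$. Choose a rational $c_0\in(0,2H-1)$ such that $y_0:=1/(H-c_0/\alpha)<y$. By continuity, there are $h_*\in(1/H,h)$ and $y_0<y_1<\dots<y_N=y$ with $P(y_n,y_{n+1},h_*)>0$ for $n<N$. Put $h_n=h_*$ for $n<N$. For $n\ge N$, put $y_n=y$ and $h_n=h-(h-h_*)/(n+1)$. Then $h_n\uparrow h$ and
\begin{equation}\label{eq:margin}
 P(y_n,y_{n+1},h_n)\ge c/(n+1)\qquad\text{for all }n\ge0 .
\end{equation}
Since $0<\alpha(1-\gamma y_{n+1})<1/H$, the ratios $\rho_n=(y_n-1)/(h_n-1)$ are at least $Hy_0>1$. They converge to $\rho$.

Choose rationals $0<\sigma_2<\sigma_1<1/\alpha$ with $\gamma+\sigma_2>1/h_*$, and a rational $t'>t$ close to $t$. Apply Lemma~\ref{lem:seed} at time $t'$ in a rational interval $V'$ whose closure lies in $V$. This gives $K$, $(v_0,z_0)$, $a_0$ and a scale $D_0$, which we take as small as needed. We set $R=K+1$. Define $m_0$ by $D_0=e^{-y_0m_0}$, and put
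\[
 m_{n+1}=\rho_nm_n,\quad r_n=e^{-m_n},\quad D_n=r_n^{y_n},\quad\Lambda_n=r_n^{\alpha(1-\gamma y_n)},\quad\kappa_n=\frac{r_n}{D_n},\quad L_{n+1}=\frac{r_{n+1}}{\kappa_n}=r_{n+1}^{h_n},
\]
with $L_0=D_0$ and $h_{-1}=h_*$. Then $\Lambda_0=D_0^{1-c_0}$ and $\Lambda_n^{1/\alpha}D_n^\gamma=r_n$. By \eqref{eq:margin},
\begin{equation}\label{eq:room}
 \log\frac{D_n}{\Lambda_{n+1}}=\frac{P(y_n,y_{n+1},h_n)}{h_n-1}\,m_n\ge c\sqrt{m_n}.
\end{equation}
Put $\ell_n=\Lambda_n\log^2(1/\Lambda_n)$. We obtain
\[
 D_{n+1}\ll L_{n+1}\ll\Lambda_{n+1}\ll\ell_{n+1}\ll D_n ,
\]
where each ratio tends to $0$ with $D_0$, uniformly in $n$. In particular $r_n$, $\Lambda_n$ and $1/\kappa_n$ decrease at least geometrically.

\medskip\noindent\textbf{Construction.}
We build a tree of jumps with root $(v_0,z_0)$. A jump $(v_n,z_n)$ of generation $n$ has $z_n\in[\Lambda_n^{1/\alpha},4\Lambda_n^{1/\alpha}]$ and carries the window $W_n=[v_n+D_n,v_n+2D_n]$. For $n\ge1$, it is isolated at the scale $\Lambda_n$. By isolation, or by Lemma~\ref{lem:seed}(iii) if $n=0$,
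\begin{equation}\label{eq:parent}
 |z'|\le CD_n^{\sigma_1}\qquad\text{for all other jumps with }|v'-v_n|\le4D_n .
\end{equation}

Cut the first half of $W_n$ into intervals of length $\ell_{n+1}$. In every second interval, choose an isolated jump given by Lemma~\ref{lem:isolated} with $\Lambda=\Lambda_{n+1}$. Reject such a candidate $(v,z)$ if one of the jumps $(v',z')\neq(v,z)$ in \eqref{eq:parent} satisfies $|z'|>|v-v'|^{\sigma_2}$.

Let us count the rejections. By isolation of the candidate and \eqref{eq:parent}, the number $s=|z'|^{1/\sigma_2}$ then lies in $[\Lambda_{n+1},CD_n^{\sigma_1/\sigma_2}]$. By \eqref{eq:Z}, each of the $O(m_n)$ dyadic classes of $s$ contains at most $Cm_n(1+D_ns^{-\alpha\sigma_2})$ such jumps. Each of them rejects at most $C(1+s/\ell_{n+1})$ candidates. The rejected proportion is therefore at most
\[
 Cm_n\sum_s\bigl(1+D_ns^{-\alpha\sigma_2}\bigr)\frac{\ell_{n+1}+s}{D_n}\le Cm_n^2\Bigl(\frac{\ell_{n+1}}{D_n}+D_n^c\Bigr),
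\]
which is small by \eqref{eq:room}. We keep exactly $\lceil D_n/(10\ell_{n+1})\rceil$ of the remaining candidates as children. Their windows are contained in $W_n$ and are at least $\ell_{n+1}/2$ apart.

\medskip\noindent\textbf{The velocity near a limit point.}
Let $a=\bigcap_nW_n$ be the limit of a branch $\mathcal J=\{(v_n,z_n):n\ge0\}$. We claim that every jump $(v',z')\notin\mathcal J$ satisfies $|z'|\le C|v'-a|^{\sigma_2}$, with $C$ independent of $D_0$ and of the branch.

If $|v'-v_0|>4D_0$, this follows from Lemma~\ref{lem:seed}(iii) and the boundedness of the jumps. Otherwise, by \eqref{eq:parent}, there is a last $n$ with $|v'-v_n|\le4D_n$. Since $(v_{n+1},z_{n+1})$ was not rejected, we have $|z'|\le|v'-v_{n+1}|^{\sigma_2}\le(2|v'-a|)^{\sigma_2}$. This proves the claim.

Write $X=S+Y$, where $S=\sum_nz_n(\cdot-v_n)_+^\gamma$. Lemma~\ref{lem:X}(i) gives
\begin{equation}\label{eq:noise}
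 |Y(b)-Y(a)|\le C|b-a|^\eta\quad\text{for }|b-a|\le1/2,\qquad\text{for some }\eta>1/h_* .
\end{equation}
Each term of $S$ is nondecreasing, and between $a$ and $b$ the $n$-th term varies by at least $c\min(r_n,\kappa_n|b-a|)$. If $L\in[L_{n+1},L_n]$, then $r_n\ge L^{1/h_{n-1}}$ and $\kappa_nL\ge L^{1/h_n}$. So the $n$-th term dominates \eqref{eq:noise} when $D_0$ is small, and
\begin{equation}\label{eq:growth}
 \operatorname{sign}(b-a)\bigl(X(b)-X(a)\bigr)\ge c\min(r_n,\kappa_nL)\ge cL^{1/h_{n-1}}\qquad\text{for }L=|b-a|\in[L_{n+1},L_n].
\end{equation}
In the other direction, let $n\ge1$ and $b\in[a-L_n,a]$. The terms of $S$ with index $i\ge n$ vary by at most $Cr_i$, and those with $i<n$ by at most $C\kappa_iL_n$. Summing these bounds and using \eqref{eq:noise}, we get
\begin{equation}\label{eq:plateau}
 |X(b)-X(a)|\le Cr_n\qquad\text{for }b\in[a-L_n,a].
\end{equation}

\medskip\noindent\textbf{The limit point is a global minimiser.}
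For a $C^1$ function $g$, write $g[b,a]=g(b)-g(a)-g'(a)(b-a)$. Let $\Phi(b)=t'\varphi(b)+b^2/2$. By \eqref{eq:growth}, $\Phi[b,a]>0$ for $0<|b-a|\le D_0$.

For $|b-a|\ge D_0$, write $\Phi=\Phi_0+t'p$, where $p=z_0(\cdot-v_0)_+^{1+\gamma}/(1+\gamma)$. We have $p[b,a]\ge cr_0|b-a|$. Let $\omega$ be the oscillation of $\Phi_0'$ between $a_0$ and $a$. Since $|a-a_0|\le3D_0$, \eqref{eq:noise} gives
\[
 \omega\le C\bigl(D_0^\eta+D_0+\Lambda_1^{1/\alpha}D_0^\gamma\bigr)=o(r_0).
\]
By Lemma~\ref{lem:seed}(i), $\Phi_0[b,a_0]\ge0$. Hence
\[
 \Phi_0[b,a]=\Phi_0[b,a_0]-\Phi_0[a,a_0]-\bigl(\Phi_0'(a)-\Phi_0'(a_0)\bigr)(b-a)\ge-4\omega|b-a| .
\]
So $\Phi[b,a]>0$ for all $b\ne a$. Since $t<t'$, it follows that $M_t(x)=\{a\}$ for $x=a+tX(a)$.

The point $x$ belongs to $V$ if $t'-t$ and then $D_0$ are small enough. This follows from Lemma~\ref{lem:seed}(ii), because $a$ stays in a bounded set which does not depend on $t'\in(t,t+1)$.

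\medskip\noindent\textbf{The exponent.}
If $x'\to x$ and $a'\in M_t(x')$, then $a'\to a$. By \eqref{eq:char} and \eqref{eq:growth}, $|x'-x|\ge|a'-a|^{1/h+o(1)}$, so $\ho(x)\ge h$. By \eqref{eq:char}, \eqref{eq:plateau} and monotonicity, $M_t(x-C'r_n)$ lies to the left of $a-L_n$ if $C'$ is large. Since $L_n=r_n^{h+o(1)}$, this gives $\ho(x)\le h$. Thus $\ho(x)=h$.

\medskip\noindent\textbf{Hausdorff dimension.}
Let $\mathcal N_n$ be the number of jumps of generation $n$. By \eqref{eq:room} and \eqref{eq:P},
\[
 \frac{\log\mathcal N_{n+1}-\log\mathcal N_n}{m_{n+1}-m_n}\longrightarrow\dd(h),\qquad\text{hence}\qquad\mathcal N_n=r_n^{-\dd(h)+o(1)} .
\]
Let $\mu$ be the image under $a\mapsto a+tX(a)$ of the uniform measure on branches. If two branches first differ at generation $n+1$, their limits satisfy $\ell_{n+1}/2\le|a-a'|\le D_n$. By \eqref{eq:growth}, their images are at distance at least $c\kappa_n|a-a'|$.

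Put $g_{n+1}=c\kappa_n\ell_{n+1}/5$. This sequence decreases to $0$, because $\kappa_{n-1}\ell_n>r_n>\kappa_n\ell_{n+1}$. If $g_{n+1}\le r<g_n$, a ball of radius $r$ meets the images of the descendants of at most one jump of generation $n$, and of at most $Cr/g_{n+1}$ of its children. That jump has of the order of $r_n/g_{n+1}$ children. So, for $0<s<\dd(h)$,
\[
 \mu(B(x,r))\le C\,\mathcal N_n^{-1}\min(1,r/r_n)\le Cr^s .
\]
The mass distribution principle gives the lower bound $\dd(h)$. For $h=h_{\max}$ only nonemptiness is needed, and it has been proved.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:lfsm}]
The case $\beta=-1$ and the range $h\le1/H$ have been treated. For $\beta>-1$ and $h>1/H$, combine Propositions~\ref{prop:upper} and \ref{prop:lower} with \eqref{eq:equal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cusp}]
In all cases, $h:=h_{u_t}(x)$ equals $\ho(x)$ and is finite, by Proposition~\ref{prop:det}(ii) and \eqref{eq:equal}. It is enough to consider the convex function $f$ of Section~\ref{sec:det}. Integration gives $h_f(x)\ge h+1$.

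Suppose that $|f(x+y)-P(y)|\le C|y|^{1+h'}$ for a polynomial $P$ and some $h'>h$. Since $\ho(x)=h$, the polynomial $P$ has no term of degree $k$ with $2\le k<1+h$. Its Hessian is therefore $O(|y|^{h-1})$. Let $b\in M_t(x+y)$, let $e$ be a unit vector, and put $s=|y|^{1+(h'-h)/2}$. By convexity,
\[
 b\cdot e\le\frac{f(x+y+se)-f(x+y)}{s}\le\nabla P(y)\cdot e+Cs|y|^{h-1}+\frac{C|y|^{1+h'}}{s}.
\]
Hence $|b-\nabla P(y)|\le C|y|^{(h+h')/2}$, which contradicts $h_{u_t}(x)=h$.
\end{proof}

\begin{remark}
The proofs for the LFSM use the one-sided kernel in \eqref{eq:lfsm} and the condition $H>1/\alpha$. The first makes the effect \eqref{eq:cusp} of a jump convex or concave, and the second is needed in Lemma~\ref{lem:typical}. We make no claim for two-sided kernels or for $H\le1/\alpha$.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{AFNB} E. Aurell, U. Frisch, A. Noullez and M. Blank. Bifractality of the Devil's staircase appearing in the Burgers equation with Brownian initial velocity. \emph{J. Stat. Phys.} 88 (1997).

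\bibitem{AD} F. Aurzada and S. Dereich. Universality of the asymptotics of the one-sided exit problem for integrated processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49 (2013).

\bibitem{Balanca} P. Balan\c{c}a. Fine regularity of L\'evy processes and linear (multi)fractional stable motion. \emph{Electron. J. Probab.} 19 (2014), no. 101. arXiv:1302.3140.

\bibitem{BK} J. Bec and K. Khanin. Burgers turbulence. \emph{Phys. Rep.} 447 (2007). arXiv:0704.1611.

\bibitem{BV} V. Beresnevich and S. Velani. A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures. \emph{Ann. of Math.} 164 (2006).

\bibitem{Bertoin} J. Bertoin. The inviscid Burgers equation with Brownian initial velocity. \emph{Comm. Math. Phys.} 193 (1998).

\bibitem{BL} Y. Bugeaud and L. Liao. Uniform Diophantine approximation related to $b$-ary and $\beta$-expansions. \emph{Ergodic Theory Dynam. Systems} 36 (2016).

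\bibitem{DJ} A. Durand and S. Jaffard. Multifractal analysis of L\'evy fields. \emph{Probab. Theory Related Fields} 153 (2012).

\bibitem{Ekeland} I. Ekeland. On the variational principle. \emph{J. Math. Anal. Appl.} 47 (1974).

\bibitem{FP} U. Frisch and G. Parisi. On the singularity structure of fully developed turbulence. In \emph{Turbulence and Predictability in Geophysical Fluid Dynamics and Climate Dynamics}. North-Holland, 1985.

\bibitem{Handa} K. Handa. A remark on shocks in inviscid Burgers' turbulence. In \emph{Nonlinear Waves and Weak Turbulence}. Birkh\"auser, 1993.

\bibitem{HP} J. Hawkes and W. E. Pruitt. Uniform dimension results for processes with independent increments. \emph{Z. Wahrsch. Verw. Gebiete} 28 (1974).

\bibitem{Jaffard} S. Jaffard. The multifractal nature of L\'evy processes. \emph{Probab. Theory Related Fields} 114 (1999).

\bibitem{KLP} H. Koivusalo, L. Liao and T. Persson. Uniform random covering problems. \emph{Int. Math. Res. Not.} (2023).

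\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{LRW} P. Le Doussal, A. Rosso and K. J. Wiese. Shock statistics in higher-dimensional Burgers turbulence. \emph{EPL} 96 (2011), 14005.

\bibitem{Mattila} P. Mattila. \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press, 1995.

\bibitem{Molchan} G. Molchan. The inviscid Burgers equation with fractional Brownian initial data: the dimension of regular Lagrangian points. \emph{J. Stat. Phys.} 167 (2017). arXiv:1611.02521.

\bibitem{MK} G. Molchan and A. Khokhlov. Small values of the maximum for the integral of fractional Brownian motion. \emph{J. Stat. Phys.} 114 (2004).

\bibitem{Rock} R. T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{ST} G. Samorodnitsky and M. S. Taqqu. \emph{Stable Non-Gaussian Random Processes}. Chapman \& Hall, 1994.

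\bibitem{SAF} Z.-S. She, E. Aurell and U. Frisch. The inviscid Burgers equation with initial data of Brownian type. \emph{Comm. Math. Phys.} 148 (1992).

\bibitem{Simon} T. Simon. On the Hausdorff dimension of regular points of inviscid Burgers equation with stable initial data. \emph{J. Stat. Phys.} 131 (2008). arXiv:math/0702260.

\bibitem{Sinai} Ya. G. Sinai. Statistics of shocks in solutions of inviscid Burgers equation. \emph{Comm. Math. Phys.} 148 (1992).

\bibitem{Takashima} K. Takashima. Sample path properties of ergodic self-similar processes. \emph{Osaka J. Math.} 26 (1989).

\bibitem{VDFN} M. Vergassola, B. Dubrulle, U. Frisch and A. Noullez. Burgers' equation, Devil's staircases and the mass distribution for large-scale structures. \emph{Astron. Astrophys.} 289 (1994).

\end{thebibliography}

\end{document}
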